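# The motivic dictionary for all separable algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabuada and Van den Bergh classified direct sums of noncommutative motives of central simple $k$-algebras. We extend their dictionary to all separable algebras over any field. We give complete invariants for $p$-local isomorphism, and for integral isomorphism after adding one explicit étale algebra. We also classify the indecomposable $p$-adic summands. The added algebra cannot be omitted: we prove the conjecture of Tabuada and Van den Bergh that cancellation fails for motives of étale algebras. The same construction gives non-conjugate subgroups of solvable groups with isomorphic integral permutation modules.

## 1. Introduction

### 1.1 Previous results

Let $k$ be a field. Let $U(A)\in\mathrm{NChow}(k)$ be the noncommutative motive, with integer coefficients, of a separable $k$-algebra $A$. These motives form a full additive subcategory $\mathrm{Sep}(k)$. The motives of étale algebras form $\mathrm{CSep}(k)$.

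The main classification theorem of Tabuada and Van den Bergh [TV, Theorem 2.19] concerns central simple $k$-algebras $A_i,B_j$. It says that $\bigoplus U(A_i)\simeq\bigoplus U(B_j)$ if and only if, for every prime $p$, the $p$-primary parts of the Brauer classes $[A_i]$ and $[B_j]$ agree as multisets. It also describes the indecomposable summands. Tabuada [T2] later showed that the same condition characterises equality in $K_0(\mathrm{NChow}(k))$. Both results require the centre to be $k\times\dots\times k$.

At the other extreme, motives of étale algebras are permutation lattices. Conlon [Co] classified these $p$-locally, and a theorem of Oliver [Ol] controls their stable isomorphism. I know of no classification that allows both a Galois action on the centre and nontrivial Brauer classes.

Two questions about the étale case are also relevant.

* In the footnote to [TV, Remark 2.5] it is conjectured that $\mathrm{CSep}(k)$ does not satisfy cancellation.
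* Scott [Sc] found non-conjugate subgroups $H,H'$ of $G=\mathrm{PSL}_2(29)$ with $\mathbb Z[G/H]\simeq\mathbb Z[G/H']$. According to [Su] and [K+, §1.2], all known pairs of this kind are derived from his. Sutherland [Su, §1] asks whether such a pair must be *solvably equivalent*, meaning that each solvable subgroup has equally many fixed points on $G/H$ and $G/H'$.

### 1.2 New results

Fix a finite Galois extension $L/k$ with group $G$. Let $\mathrm{Sep}(L/k)$ consist of the motives of separable algebras $A$ whose centre $Z_A$ is split by $L$. Any finitely many objects of $\mathrm{Sep}(k)$ lie in such a subcategory. Throughout, $A$ and $B$ denote algebras of this kind.

Let $S_A$ be the $G$-set $\mathrm{Hom}_{k\text{-alg}}(Z_A,L)$. A point $s$ fixed by a subgroup $H\le G$ has a Brauer class
$$c_H(s)=[A\otimes_{Z_A,s}L^H]\in \mathrm{Br}(L^H).$$
These classes are compatible with restriction and with conjugation by $G$. Write $c_H(s)_p$ for the $p$-primary part. For $\gamma\in\mathrm{Br}(L^H)\{p\}$ put
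$$S_A(H,\gamma)=\{s\in S_A^H: c_H(s)_p=\gamma\},\qquad n_p(A;H,\gamma)=|S_A(H,\gamma)|.$$

A finite group is *$p$-hypoelementary* if it has a normal Sylow $p$-subgroup with cyclic quotient. Consider the following condition.

> $(\mathrm M_p)$: $\;n_p(A;H,\gamma)=n_p(B;H,\gamma)$ for all $p$-hypoelementary $H\le G$ and all $\gamma\in\mathrm{Br}(L^H)\{p\}$.

For all but finitely many $p$, this says only that $S_A$ and $S_B$ have the same permutation character. Let $A^{(p)}$ be obtained from $A$ by replacing each simple factor by its $p$-primary component over its centre.

**Theorem A.** *For a prime $p$ the following are equivalent.*

* *(a) $U(A)$ and $U(B)$ are isomorphic with coefficients in $\mathbb Z_{(p)}$.*
* *(b) $(\mathrm M_p)$ holds.*
* *(c) For every $p$-hypoelementary $H\le G$, the $L^H$-algebras $A^{(p)}\otimes_kL^H$ and $B^{(p)}\otimes_kL^H$ are Morita equivalent.*

Theorem 3.3 complements this with a classification of the indecomposable $p$-adic motives and a criterion for being a direct summand.

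The integral statement needs one further invariant, which depends only on the centre. Fix a maximal order $\mathfrak M$ with $\mathbb ZG\subseteq\mathfrak M\subset\mathbb QG$. The lattice $\mathfrak M\cdot\mathbb Z[S_A]\subset\mathbb Q[S_A]$ is projective over $\mathfrak M$. Put
$$\mathrm{st}(A)=[\mathfrak M\cdot\mathbb Z[S_A]]\in K_0(\mathfrak M),\qquad E=L\times\prod_{H\le G}L^H .$$

**Theorem B.**

1. *The following are equivalent.*
   * *(a) $U(A)\oplus N\simeq U(B)\oplus N$ for some $N\in\mathrm{NChow}(k)$.*
   * *(b) $U(A\times E)\simeq U(B\times E)$.*
   * *(c) $(\mathrm M_p)$ holds for all $p$, and $\mathrm{st}(A)=\mathrm{st}(B)$.*
2. *Suppose $Z_A\simeq Z_B\simeq Z$. Then $U(A\times Z)\simeq U(B\times Z)$ if and only if $(\mathrm M_p)$ holds for all $p$.*
3. *$U(A)^{\oplus n}\simeq U(B)^{\oplus n}$ for some $n\ge1$ if and only if $(\mathrm M_p)$ holds for all $p$.*

The isomorphism criterion of [TV] is the case $L=k$, where no added factor is needed (Remark 4.4). In general some added factor is unavoidable, even for fields.

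**Theorem C.** *Let $k$ be a global field.*

1. *There are finite separable field extensions $F,F'$ of $k$ with*
$$U(F)\oplus U(F')\simeq U(F)\oplus U(F),\qquad U(F')\not\simeq U(F).$$
2. *For every $n$ there is a solvable group $G$ of odd order with $n$ pairwise non-conjugate subgroups $H_i$ such that all the $\mathbb ZG$-lattices $\mathbb Z[G/H_i]$ are isomorphic. Hence some solvable extension of $k$ contains $n$ pairwise non-isomorphic extensions of $k$ with the same motive.*

Part 1 proves the conjecture of [TV] for every global field. Some hypothesis on $k$ is needed, since cancellation holds over separably closed fields. Part 2 answers Sutherland's question negatively, because solvably equivalent subgroups of a solvable group are conjugate.

I do not give a list of invariants for integral isomorphism with no added factor. Section 5 shows that this finer problem depends on unit groups of integral group rings.

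## 2. The matrix model

We use the following description from [TV, Theorem 2.12 and its proof]. The functor $K_0(-\otimes k_{\rm sep})$ sends $U(A)$ to $\mathbb Z[S_A]$. It identifies $\mathrm{Hom}(U(A),U(B))$ with the group of $G$-maps $f:\mathbb Z[S_A]\to\mathbb Z[S_B]$ whose matrix entries satisfy
$$\mathrm{ind}\big(c_H(t)-c_H(s)\big)\ \big|\ f(t,s),\qquad H=G_s\cap G_t. \tag{2.1}$$
Composition is matrix multiplication.

For étale algebras (2.1) is vacuous, and we obtain the category $\mathrm{Perm}(G)$ of permutation lattices. Every finite group is the Galois group of some field extension, so our results apply to $\mathrm{Perm}(G)$ for every finite $G$.

**Lemma 2.1.** *Let $X,Y\in\mathrm{Sep}(L/k)$.*

1. *Let $R$ be $\mathbb Z$, $\mathbb Z_{(p)}$ or $\mathbb Z_p$. An element of $\mathrm{Hom}(X,Y)\otimes R$ whose matrix is invertible over $R$ is an isomorphism.*
2. *$X$ and $Y$ are isomorphic over $\mathbb Z_p$ if and only if they are isomorphic over $\mathbb Z_{(p)}$. If this holds for all primes dividing $m\ge2$, then some $f\in\mathrm{Hom}(X,Y)$ has determinant prime to $m$.*

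*Proof.* (1) Condition (2.1) is symmetric, so the transpose $f^{\mathsf T}$ is a morphism. Put $h=f^{\mathsf T}f$. By Cayley–Hamilton, $h^{-1}\in R[h]$. Hence $f^{-1}=h^{-1}f^{\mathsf T}$ is a morphism.

(2) An isomorphism over $\mathbb Z_p$ is congruent modulo $p$ to an integral morphism. The latter has determinant prime to $p$, so it is an isomorphism over $\mathbb Z_{(p)}$ by (1). The converse is clear. The last assertion follows from the Chinese remainder theorem. ∎

We call $X$ and $Y$ *locally isomorphic* if they are isomorphic over $\mathbb Z_p$ for all $p$.

## 3. The $p$-local classification

Fix $p$. Let $\mathcal C_p$ be the idempotent completion of $\mathrm{Sep}(L/k)\otimes\mathbb Z_p$. Its Hom groups are finitely generated over $\mathbb Z_p$, so it is a Krull–Schmidt category. We adapt Broué's treatment of $p$-permutation modules [Br] so that it records Brauer classes.

We use three standard facts about a finite group $\Gamma$.

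* **(F1)** A map of $\mathbb F_p\Gamma$-modules that factors through a projective module has the form $\sum_{g\in\Gamma}ghg^{-1}$, with $h$ linear over $\mathbb F_p$.
* **(F2)** Let $\Omega$ be a finite $\Gamma$-set and $e$ an idempotent endomorphism of the $\Gamma$-module $\mathbb F_p[\Omega]$. Suppose that the $\Omega^R\times\Omega^R$ submatrix of $e$ is zero for every nontrivial $p$-subgroup $R$. Then the image of $e$ is projective. Indeed, the image of that submatrix is its Brauer quotient at $R$, and [Br, Theorem 3.2] applies.
* **(F3)** Finitely generated projective $\mathbb F_p\Gamma$-modules with the same Brauer character are isomorphic [Se, §§16.1, 18].

A *pair* $(P,\alpha)$ consists of a $p$-subgroup $P\le G$ and a class $\alpha\in\mathrm{Br}(L^P)\{p\}$. Let $N(P,\alpha)$ be the stabiliser of $\alpha$ in $N_G(P)$, and put $\Gamma_{P,\alpha}=N(P,\alpha)/P$. This group acts on $S_A(P,\alpha)$.

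Every morphism $f:U(A)\to U(B)$ in $\mathcal C_p$ satisfies
$$f(t,s)\equiv0\pmod p\quad\text{if } s\in S_A(P,\alpha),\ t\in S_B(P,\beta),\ \alpha\ne\beta. \tag{3.1}$$
Indeed, the $p$-part of the class in (2.1) restricts to $\beta-\alpha\neq0$, so its index is divisible by $p$.

Define
$$\Phi_{P,\alpha}(U(A))=\mathbb F_p[S_A(P,\alpha)],$$
and let $\Phi_{P,\alpha}(f)$ be the corresponding submatrix of $f$ modulo $p$.

This respects composition. Consider an entry $\sum_t g(u,t)f(t,s)$, where $s$ and $u$ are $P$-fixed with $p$-primary class $\alpha$. The nontrivial $P$-orbits of indices $t$ contribute multiples of $p$. By (3.1), so do the fixed indices whose $p$-primary class is not $\alpha$. Thus $\Phi_{P,\alpha}$ extends to an additive functor from $\mathcal C_p$ to $\mathbb F_p\Gamma_{P,\alpha}$-modules.

**Lemma 3.1.** *Let $X,Y\in\mathcal C_p$ and $\Phi=\Phi_{P,\alpha}$.*

1. *Every module map $\Phi X\to\Phi Y$ that factors through a projective module equals $\Phi(f)$ for some $f:X\to Y$.*
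2. *If $\Phi_{Q,\beta}X=0$ for all pairs with $|Q|>|P|$, then $\Phi X$ is projective.*

*Proof.* (1) Composing with inclusions and projections of summands reduces us to $X=U(A)$ and $Y=U(B)$. Write $e_{t,s}$ for a matrix unit. By (F1) it suffices to lift $\sum_{g\in\Gamma_{P,\alpha}}e_{gt,gs}$, where $s\in S_A(P,\alpha)$ and $t\in S_B(P,\alpha)$. Put
$$f=\sum_{gP\in G/P}e_{gt,gs},\qquad H=G_s\cap G_t .$$
The entries of $f$ are $[H:P]$ on the orbit of $(t,s)$, and zero elsewhere. The $p$-part of $c_H(t)-c_H(s)$ is split by $L^P$, so its index divides $[L^P:L^H]=[H:P]$. Hence $f$ is a morphism in $\mathcal C_p$.

Let $s'\in S_A(P,\alpha)$ and $t'\in S_B(P,\alpha)$. The entry $f(t',s')$ counts the cosets $gP$ with $(gt,gs)=(t',s')$. The group $P$ permutes these cosets by left multiplication. Modulo $p$, we may therefore count only those with $g\in N_G(P)$. For such $g$ we have $g\alpha=c_P(gs)_p=\alpha$, so $g\in N(P,\alpha)$. Thus $\Phi(f)$ is the required map.

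(2) Let $X$ be the image of an idempotent $e$ of $U(A)$. Let $Q/P$ be a nontrivial $p$-subgroup of $\Gamma_{P,\alpha}$. Then
$$S_A(P,\alpha)^Q=\coprod_{\beta|_{L^P}=\alpha}S_A(Q,\beta).$$
By (3.1), the submatrix of $e$ on this set is block diagonal modulo $p$. Its blocks are the maps $\Phi_{Q,\beta}(e)$, which vanish by hypothesis. Apply (F2). ∎

If $X\neq0$ is the image of $e$, then $e\not\equiv0\pmod p$. By (3.1), some $\Phi_{1,\alpha}X$ is nonzero. Call $(P,\alpha)$ a *vertex* of $X$ if $\Phi_{P,\alpha}X\ne0$ and $|P|$ is maximal among such pairs.

**Lemma 3.2.** *Let $(P,\alpha)$ be a vertex of $X$. If $\Phi_{P,\alpha}X$ is a direct summand of $\Phi_{P,\alpha}Y$, then $X$ and $Y$ have a common indecomposable summand.*

*Proof.* By Lemma 3.1, the module $\Phi_{P,\alpha}X$ is projective, and there are $f:X\to Y$ and $g:Y\to X$ with $\Phi_{P,\alpha}(gf)=1$. If there were no common summand, $gf$ would lie in the Jacobson radical of $\mathrm{End}(X)$. Then $1-gf$ would be invertible. But it induces zero on the nonzero module $\Phi_{P,\alpha}X$. ∎

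**Theorem 3.3.** *Let $X,Y\in\mathcal C_p$.*

1. *$X$ is a summand of $Y$ if and only if $\Phi_{P,\alpha}X$ is a summand of $\Phi_{P,\alpha}Y$ for all pairs.*
2. *$X\simeq Y$ if and only if $\Phi_{P,\alpha}X$ and $\Phi_{P,\alpha}Y$ have the same Brauer character for all pairs.*
3. *Isomorphism classes of indecomposable objects of $\mathcal C_p$ correspond bijectively to $G$-conjugacy classes of triples $(P,\alpha,[M])$, where $M$ is an indecomposable projective $\mathbb F_p\Gamma_{P,\alpha}$-module. The triple of $X$ consists of a vertex $(P,\alpha)$ and the module $\Phi_{P,\alpha}X$.*

*Proof.* In (1) and (2) the conditions are clearly necessary. They persist when a common summand is removed from $X$ and $Y$. So assume that there is no common indecomposable summand.

In (1), Lemma 3.2 then forces $X=0$.

In (2), suppose that $X\oplus Y\ne0$, and take a vertex $(P,\alpha)$ of it. Both $\Phi_{P,\alpha}X$ and $\Phi_{P,\alpha}Y$ are projective. By (F3) they are isomorphic, and hence both are nonzero. This contradicts Lemma 3.2.

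For (3), let $X$ be indecomposable with vertex $(P,\alpha)$, and put $M=\Phi_{P,\alpha}X$. By Lemma 3.1, $M$ is projective and $\mathrm{End}(M)$ is a quotient of the local ring $\mathrm{End}(X)$. So $M$ is indecomposable. By Lemma 3.2, the triple determines $X$.

Let $D$ be a central simple $L^P$-algebra of class $\alpha$. Then $S_D=G/P$, and $\Phi_{P,\alpha}U(D)$ is the regular $\mathbb F_p\Gamma_{P,\alpha}$-module. If $\Phi_{Q,\beta}U(D)\neq0$ and $|Q|\ge|P|$, then $(Q,\beta)$ is conjugate to $(P,\alpha)$. By Lemma 3.2, $X$ is a summand of $U(D)$. Its triple is therefore unique up to conjugacy.

Conversely, let $(P,\alpha,[M])$ be any triple, and choose $D$ as above. Since $M$ is a summand of the regular module, it is a summand of $\Phi_{P,\alpha}X$ for some indecomposable summand $X$ of $U(D)$. This $X$ has vertex $(P,\alpha)$, so $\Phi_{P,\alpha}X$ is indecomposable and isomorphic to $M$. ∎

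### Proof of Theorem A

**(a)⇔(b).** Let $x\in\Gamma_{P,\alpha}$ have order prime to $p$, and let $H$ be the preimage of $\langle x\rangle$ in $N(P,\alpha)$. Then $H$ is $p$-hypoelementary. The Brauer character of $\Phi_{P,\alpha}U(A)$ at $x$ is
$$|\{s\in S_A^H:c_P(s)_p=\alpha\}|.$$
Restriction $\mathrm{Br}(L^H)\{p\}\to\mathrm{Br}(L^P)\{p\}$ is injective, because $p\nmid[H:P]$. So this number is $n_p(A;H,\gamma)$ if $\alpha$ is the restriction of $\gamma$, and is zero if no such $\gamma$ exists.

Every $(H,\gamma)$ in $(\mathrm M_p)$ arises in this way. Take $P$ to be the Sylow $p$-subgroup of $H$, take $\alpha=\gamma|_{L^P}$, and let $x$ generate $H/P$. The equivalence now follows from Theorem 3.3(2) and Lemma 2.1(2).

**(b)⇔(c).** The simple factors of $A^{(p)}\otimes L^H$ correspond to the orbits $Hs\subset S_A$. The factor of $Hs$ has centre $L^{H_s}$ and class $c_{H_s}(s)_p$. So the Morita equivalence in (c) amounts to an $H$-equivariant bijection $S_A\to S_B$ preserving these classes. Taking $H$-fixed points shows that (c) implies (b).

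Assume (b), and note that all subgroups of $H$ are $p$-hypoelementary. Choose $K\le H$ of maximal order with a fixed point on $S_A\sqcup S_B$. By (b), there are $s\in S_A(K,\gamma)$ and $t\in S_B(K,\gamma)$ for some $\gamma$. Maximality gives $H_s=H_t=K$, so $hs\mapsto ht$ is a class-preserving bijection $Hs\to Ht$. Removing these two orbits preserves the equality of the counts for all subgroups of $H$. Repeating the step gives the required bijection. ∎

## 4. The integral classification

The key step is that the Brauer classes create no stable obstruction beyond the local ones. The proof is a variant of Whitehead's lemma.

**Proposition 4.1.** *If $U(A)$ and $U(B)$ are locally isomorphic, then*
$$U(A)\oplus U(Z_B)\simeq U(B)\oplus U(Z_A).$$

*Proof.* Let $m\geq2$ be divisible by the indices of all simple factors of $A$ and $B$. By Lemma 2.1, choose $f:U(A)\to U(B)$ with determinant prime to $m$. A suitable integer multiple of its adjugate is a $G$-map $g:\mathbb Z[S_B]\to\mathbb Z[S_A]$ with $fg=d$ and $gf=d$, for an integer $d\equiv1\pmod m$. Consider
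$$u=\begin{pmatrix}f&1-d\\ d-1&(2-d)g\end{pmatrix}:\ \mathbb Z[S_A]\oplus\mathbb Z[S_B]\longrightarrow\mathbb Z[S_B]\oplus\mathbb Z[S_A].$$
Since $d(2-d)+(d-1)^2=1$, this matrix has the integral inverse
$$\begin{pmatrix}(2-d)g&d-1\\ 1-d&f\end{pmatrix}.$$

Moreover, $u$ satisfies (2.1) as a map $U(A)\oplus U(Z_B)\to U(B)\oplus U(Z_A)$. The upper left block is a morphism by construction. The off-diagonal blocks are divisible by $m$. The lower right block is a map between motives of étale algebras. Lemma 2.1(1) finishes the proof. ∎

We need the following published results.

* **(R1)** Let $\Lambda$ be an order in a semisimple $\mathbb Q$-algebra. Its locally free class group $\mathrm{Cl}(\Lambda)$ is finite. Suppose that $\Lambda\otimes\mathbb Q$ satisfies the *Eichler condition*, meaning that no simple factor is a totally definite quaternion algebra. Then every stably free, locally free $\Lambda$-module is free (Jacobinski). See [CR, (39.13), (51.24)].
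* **(R2)** If $M,M'$ are locally isomorphic $\mathbb ZG$-lattices, then $M\oplus\mathbb ZG\simeq M'\oplus\mathfrak a$ for a locally free $\mathfrak a$ of rank one (Jacobinski, Roiter). See [EK, Theorem 2.10].
* **(R3)** Let $\mathfrak a$ be a locally free $\mathbb ZG$-module of rank one such that $\mathfrak M\otimes_{\mathbb ZG}\mathfrak a$ is stably free. Then $\mathfrak a\oplus\mathbb Z[R]\simeq\mathbb ZG\oplus\mathbb Z[R]$ for some finite $G$-set $R$. This is Oliver's theorem [Ol, Theorem 5]; see also [EK, Definition 2.12].
* **(R4)** The numerical Grothendieck group of a smooth proper dg category over any field is finitely generated and free. Hence the Hom groups of the category $\mathrm{NNum}(k)$ of numerical motives are finitely generated. See [TV, Theorem 1.2] in characteristic zero and [T1] in positive characteristic.

**Lemma 4.2.** *Let $X,Y\in\mathrm{Sep}(L/k)$ be locally isomorphic, and put $\Lambda=\mathrm{End}(X)$.*

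1. *If $Y\oplus X^{\oplus r}\simeq X^{\oplus (r+1)}$ for some $r$, and $\Lambda\otimes\mathbb Q$ satisfies the Eichler condition, then $Y\simeq X$.*
2. *$X^{\oplus n}\simeq Y^{\oplus n}$ for some $n\geq1$.*

*Proof.* Write $X=U(A)$. By (2.1), $\Lambda$ is an order in the semisimple algebra $\mathrm{End}_{\mathbb QG}(\mathbb Q[S_A])$.

The endomorphisms of $Y$ that factor through a power of $X$ form an ideal. It becomes the unit ideal after completion at each prime, so it is the unit ideal. Thus $Y$ is a retract of a power of $X$. The functor $\mathrm{Hom}(X,-)$ to $\Lambda$-modules is fully faithful on such retracts, and it sends $Y$ to a locally free module of rank one. Now (1) follows from (R1).

For (2), take $n=2|\mathrm{Cl}(\Lambda)|$. Then $X^{\oplus n}$ and $Y^{\oplus n}$ become isomorphic after adding a power of $X^{\oplus n}$. Since $n\ge2$, the algebra $M_n(\Lambda\otimes\mathbb Q)$ satisfies the Eichler condition. Apply (1). ∎

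### Proof of Theorem B

The numbers $n_p$ are additive in products of algebras. So parts 2 and 3 follow from Theorem A, together with Proposition 4.1 and Lemma 4.2(2) respectively. In part 1, the implication (b)⇒(a) is trivial.

**(c)⇒(b).** By Theorem A, $U(A)$ and $U(B)$ are locally isomorphic. Hence so are the lattices $\mathbb Z[S_A]$ and $\mathbb Z[S_B]$. By (R2),
$$\mathbb Z[S_A]\oplus\mathbb ZG\simeq\mathbb Z[S_B]\oplus\mathfrak a .$$
Apply the additive functor $M\mapsto\mathfrak M\cdot M$. Since $\mathrm{st}(A)=\mathrm{st}(B)$, the module $\mathfrak M\cdot\mathfrak a=\mathfrak M\otimes_{\mathbb ZG}\mathfrak a$ is stably free.

By (R3), $\mathbb Z[S_A]$ and $\mathbb Z[S_B]$ therefore become isomorphic after adding the same permutation lattice. That is,
$$U(Z_A\times C)\simeq U(Z_B\times C)$$
for some étale algebra $C$ split by $L$. Put $C'=Z_B\times C$. Proposition 4.1 gives
$$U(A)\oplus U(C')\simeq U(B)\oplus U(Z_A\times C)\simeq U(B)\oplus U(C').$$

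Let $X=U(A\times E)$ and $Y=U(B\times E)$. The algebra $C'$ is a direct factor of some $E^r$, so $Y\oplus X^{\oplus r}\simeq X^{\oplus(r+1)}$. The module $\mathbb Q[S_E]$ contains two copies of $\mathbb QG$. Hence each simple factor of $\mathrm{End}(X)\otimes\mathbb Q$ is a matrix algebra of size at least two over a division ring, and the Eichler condition holds. Lemma 4.2(1) gives $X\simeq Y$.

**(a)⇒(c).** By (R4), the idempotent completion of $\mathrm{NNum}(k)\otimes\mathbb Z_p$ is Krull–Schmidt, so $N$ can be cancelled there. The functor $\mathrm{Sep}(k)\to\mathrm{NNum}(k)$ is fully faithful [TV, Proposition 2.9]. Hence $U(A)$ and $U(B)$ are isomorphic over $\mathbb Z_p$, and $(\mathrm M_p)$ holds.

For a smooth proper dg category $\mathcal A$ over $k$, consider the numerical Grothendieck group of $\mathcal A\otimes k_{\rm sep}$. It is a lattice by (R4). The group $\mathrm{Gal}(k_{\rm sep}/k)$ acts on it, because the action on $K_0$ preserves the Euler form. Morphisms of motives defined over $k$ induce equivariant maps.

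Take $\mathrm{Gal}(k_{\rm sep}/L)$-invariants and extend to direct summands. This gives an additive functor from $\mathrm{NChow}(k)$ to $\mathbb ZG$-lattices, which sends $U(A)$ to $\mathbb Z[S_A]$. If $M$ is the image of $N$, then $\mathbb Z[S_A]\oplus M\simeq\mathbb Z[S_B]\oplus M$. Multiplying by $\mathfrak M$ gives $\mathrm{st}(A)=\mathrm{st}(B)$. ∎

In the next statement, $K_0$ denotes the Grothendieck group with respect to direct sums.

**Corollary 4.3.** *The map $K_0(\mathrm{Sep}(k))\to K_0(\mathrm{NChow}(k))$ is injective. The group $K_0(\mathrm{Sep}(L/k))$ is the direct sum of $K_0(\mathrm{Perm}(G))$ and a free abelian group.*

*Proof.* Injectivity is the implication (a)⇒(b) of Theorem B(1).

The functor $U(A)\mapsto\mathbb Z[S_A]$ gives a retraction onto $K_0(\mathrm{Perm}(G))$. Let $[U(A)]-[U(B)]$ lie in its kernel. Then $\mathrm{st}(A)=\mathrm{st}(B)$. By Theorem A for étale algebras, $|S_A^H|=|S_B^H|$ for all $p$ and all $p$-hypoelementary $H$. So if the numbers $n_p$ of $A$ and $B$ agree for all $\gamma\neq0$, they also agree for $\gamma=0$, and the element vanishes by Theorem B.

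Thus the numbers $n_p$ embed the kernel in the free abelian group on the triples $(p,H,\gamma)$ with $H$ $p$-hypoelementary and $\gamma\ne0$. ∎

**Remark 4.4 (the case $L=k$).** Here $(\mathrm M_p)$ is exactly the multiset condition of [TV]. Suppose that it holds for all $p$. Let $m\ge2$ be divisible by all indices in (2.1), and choose $f:U(A)\to U(B)$ with determinant prime to $m$. Diagonal matrices are endomorphisms of $U(A)$, so we can arrange $\det f\equiv1\pmod m$. Lift $f\bmod m$ to $\mathrm{SL}_n(\mathbb Z)$, where $n=|S_A|$. The lift satisfies (2.1), and is an isomorphism by Lemma 2.1. So Theorem A recovers [TV, Theorem 2.19(iv)].

**Example 4.5 (Galois centres).** Let $A=\prod_{i=1}^n A_i$ and $B=\prod_{i=1}^nB_i$, with all factors central simple over $L$. The $G$-sets are free, so only $H=1$ matters. Theorem B(2) says that
$$U(A)\oplus U(L)^{\oplus n}\simeq U(B)\oplus U(L)^{\oplus n}$$
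if and only if, for each $p$, the $G$-orbits of the classes $[A_i]_p$ and $[B_i]_p$ agree as multisets.

The added summand is needed already for $n=1$ and $G=\{1,\sigma\}$. Choose $\alpha,\beta\in\mathrm{Br}(L)$ of orders $2$ and $3$, neither fixed by $\sigma$. For $\mathbb Q(i)/\mathbb Q$, take classes ramified exactly at one prime above $5$ and one prime above $13$. Let $[A]=\alpha+\beta$ and $[B]=\alpha+\sigma\beta$. Then every $(\mathrm M_p)$ holds. An isomorphism $U(A)\simeq U(B)$ would be a unit of $\mathbb ZG$, hence $\pm1$ or $\pm\sigma$. By (2.1) this would force $[B]\in\{[A],\sigma[A]\}$, which is false.

**Remark 4.6.** The invariant $\mathrm{st}$ cannot be dropped. Endo and Miyata [EM, Example 4.3] found a group $G$ and a locally free ideal $\mathfrak a$ such that $\mathfrak a\oplus\mathbb Z[R]\simeq\mathbb Z[S]$ for some $G$-sets $R,S$, but $\mathfrak M\cdot\mathfrak a$ is not stably free; see also [EK, §2]. The étale algebras of $S$ and $G\sqcup R$ satisfy every $(\mathrm M_p)$ and have different invariants $\mathrm{st}$.

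## 5. Proof of Theorem C

The plan is to construct, for any finite group $W$, transitive permutation lattices $M_w$ indexed by $w\in W$ with $M_x\oplus M_y\simeq M_1\oplus M_{xy}$. Direct sum is commutative, while $W$ need not be.

### 5.1 The construction

We start from the Heisenberg pairs of [BGG]. For a prime $r$, let $P_r=(\mathbb F_{r^2})^3$ with product
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').$$
Consider the subgroups $K_r=\{(x,0,0)\}$ and $K'_r=\{(x,0,x^r)\}$.

Conjugation by $(x',y',z')$ sends $(x,0,z)$ to $(x,0,z-xy')$. The map $x\mapsto x^r$ is not $\mathbb F_{r^2}$-linear, so $K_r$ and $K'_r$ are not conjugate. However, each $(x,0,0)$ is conjugate to $(x,0,x^r)$. So $P_r/K_r$ and $P_r/K'_r$ have the same permutation character.

For a prime $\ell\ne r$, the $\ell$-hypoelementary subgroups of $P_r$ are cyclic. By Theorem A, the two permutation lattices are isomorphic over $\mathbb Z_\ell$.

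Fix distinct primes $p,q$. By Lemma 2.1(2) there are equivariant maps
$$f_r:\mathbb Z[P_r/K_r]\to\mathbb Z[P_r/K'_r]\qquad(r=p,q)$$
with coprime nonzero determinants $d_p,d_q$. Indeed, first choose $d_p$ prime to $q$, and then choose $d_q$ prime to $pd_p$.

Let $W$ be a finite group. Put
$$V_r=\prod_{w\in W}P_r,\qquad V=V_p\times V_q,\qquad G=V\rtimes W,$$
where $W$ permutes the coordinates by left translation. Let $H_r(u)\le V_r$ be the product subgroup with $K'_r$ in coordinate $u$ and $K_r$ in all other coordinates. Then $wH_r(u)w^{-1}=H_r(wu)$ for $w\in W$, and
$$H_r(u)\text{ is }V_r\text{-conjugate to }H_r(v)\iff u=v. \tag{5.1}$$
Define
$$H(u,v)=H_p(u)\times H_q(v),\qquad M(u,v)=\mathbb Z[G/H(u,v)],\qquad M_v=M(1,v).$$
Conjugation gives $M(wu,wv)\simeq M(u,v)$. By (5.1), the subgroups $H(1,v)$ are pairwise non-conjugate in $G$.

**Lemma 5.1.** *For all $x,y\in W$ we have $M_x\oplus M_y\simeq M_1\oplus M_{xy}$. All the $M_v$ are locally isomorphic. If $v\in[W,W]$, then $M_v\oplus M_1^{\oplus j}\simeq M_1^{\oplus(j+1)}$ for some $j$.*

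*Proof.* Put $I_u=\mathbb Z[V_p/H_p(u)]$ and $J_v=\mathbb Z[V_q/H_q(v)]$. These are tensor products over the coordinates. Fix $u,u',v,v'\in W$.

Tensoring $f_p$, its adjugate and identity maps gives $V_p$-maps $a:I_u\to I_{u'}$ and $a':I_{u'}\to I_u$ whose two composites equal the same power of $d_p$. Similarly, we get $b:J_v\to J_{v'}$ and $b':J_{v'}\to J_v$ whose composites equal a power of $d_q$. Rescale $a'$ and $b'$ by integers so that the composites are integers $m$ and $n$ with $m+n=1$. Then
$$\begin{pmatrix}a\otimes1&-1\otimes b'\\ 1\otimes b&a'\otimes1\end{pmatrix}:\ (I_u\otimes J_v)\oplus(I_{u'}\otimes J_{v'})\to(I_{u'}\otimes J_v)\oplus(I_u\otimes J_{v'})$$
is an isomorphism of $V$-lattices, with inverse
$$\begin{pmatrix}a'\otimes1&1\otimes b'\\ -1\otimes b&a\otimes1\end{pmatrix}.$$
Inducing to $G$ gives
$$M(u,v)\oplus M(u',v')\simeq M(u',v)\oplus M(u,v').$$
The first assertion is the case $(u,v)=(1,x)$ and $(u',v')=(x,xy)$.

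By iteration,
$$M_{x_0}\oplus\dots\oplus M_{x_j}\simeq M_1^{\oplus j}\oplus M_{x_0\cdots x_j}. \tag{5.2}$$
In particular $M_v^{\oplus|W|}\simeq M_1^{\oplus|W|}$. By Krull–Schmidt over each $\mathbb Z_\ell G$, the lattices $M_v$ and $M_1$ are locally isomorphic.

Finally, an element of $[W,W]$ is a product $x_0\cdots x_j$ whose factors can be reordered to have product $1$. The left side of (5.2) does not depend on their order. This proves the last assertion. ∎

If $W$ is solvable, so is $G$. By Shafarevich's theorem [NSW, (9.6.1)], $G$ is then the Galois group of an extension $L/k$ of the given global field. The fields $F_v=L^{H(1,v)}$ are pairwise non-isomorphic over $k$, and $U(F_v)$ corresponds to $M_v$ under the model of §2.

### 5.2 Failure of cancellation

Let $W=Q_8$, and let $z\ne1$ be its central element, which is a commutator. Apply Lemma 4.2(1) to $X=M_1\oplus M_1$ and $Y=M_1\oplus M_z$. The Eichler condition holds because $\mathrm{End}(X)$ is a $2\times2$ matrix ring, and Lemma 5.1 gives the other hypotheses. Thus
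$$M_1\oplus M_z\simeq M_1\oplus M_1.$$

Suppose that $\varphi:M_1\to M_z$ is an isomorphism. Let $\xi$ be the image of the identity coset. It is fixed by $H(1,1)$.

The projections $G/H(1,v)\to G/V=W$ identify the $V$-coinvariants of both lattices with $\mathbb ZW$. Since $\varphi$ induces an isomorphism on coinvariants, the image of $\xi$ in $\mathbb ZW$ is a unit. By Higman's theorem [Hi], all units of $\mathbb ZQ_8$ are trivial. So this image is $\pm w$ for some $w\in W$.

The fibre of $G/H(1,z)$ over $w$ is the $V$-set $V/H(w,wz)$. The coefficients of $\xi$ on this fibre sum to $\pm1$. They are constant on the orbits of the $p$-group $H_p(1)$, so this group has a fixed point in the fibre. Hence $H_p(1)$ is contained in a $V_p$-conjugate of $H_p(w)$. The two groups have the same order, so (5.1) gives $w=1$.

The same argument for the $q$-group $H_q(1)$ gives $wz=1$. This contradicts $z\neq1$. Therefore $M_1\not\simeq M_z$, and part 1 holds with $F=F_1$ and $F'=F_z$.

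### 5.3 Isomorphic lattices for solvable groups

Take $p=3$ and $q=5$. Let $W$ be a $3$-group with $|[W,W]|\ge n$, for example a Heisenberg group over a large finite field of characteristic $3$. Then $G$ is solvable of odd order.

The centre of each simple factor of $\mathrm{End}(M_1)\otimes\mathbb Q$ is the field of values of an irreducible character of $G$. Since $|G|$ is odd, only the trivial character is real, and its factor is $\mathbb Q$. So the Eichler condition holds.

Lemmas 5.1 and 4.2(1) now give $M_v\simeq M_1$ for all $v\in[W,W]$. The subgroups $H(1,v)$ are pairwise non-conjugate, which proves part 2. ∎
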